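\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\begin{document}

\title[Tunneling rates of a large droplet]{Tunneling rates of a large droplet under the Kawasaki dynamics in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Metastability, tunneling, lattice gases, Kawasaki dynamics, effective conductances}

\begin{abstract}
Consider $n^2$ particles moving on a two-dimensional torus of side $L>2n$ under the Kawasaki dynamics at inverse temperature $\beta$. Beltr\'an and Landim proved that, for fixed $n$ and $L$, the square droplet evolves in the time scale $e^{2\beta}$ as a Markov chain, whose rates are given implicitly by hitting probabilities. We let $n$ and $L$ grow with $\beta$ and compute the rates. If $n\to\infty$ and $n(n^8+L^2)e^{-\beta}\to0$, then in the time scale $ne^{2\beta}$ the droplet converges to an explicit random walk on $\bb Z^2$. On every larger length scale on which an analogous condition holds, its center of mass converges to a Brownian motion, with variance $(5.949\ldots+o(1))\,n^{-1}e^{-2\beta}$ per coordinate and unit of time. The order of this diffusion constant was left open by Gois and Landim.
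\end{abstract}

\maketitle

\section{Introduction}

Beltr\'an and Landim developed in \cite{bl10,bl11} a method which reduces a metastable Markov chain to a simpler chain on its valleys. In \cite{bl15} they applied it to the Kawasaki dynamics of the Ising lattice gas with $n^2$ particles on a torus of side $L>2n$, whose ground states are the $n\times n$ squares. They proved that, for fixed $n$ and $L$, as the inverse temperature $\beta$ diverges the square moves in the time scale $e^{2\beta}$ as a Markov chain with strictly positive rates. These rates involve the absorption probabilities of an auxiliary chain with a number of states of order $n^7$ for each position of the square, and their size cannot be read from the formula.

This article has two goals. The first is to prove a tunneling theorem for large droplets in which the time scale and the limit chain are both explicit. The second is to deduce from it the diffusion constant of the droplet.

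The closest earlier result is due to Gois and Landim \cite{gl}. They let $n$ and $L$ increase with $\beta$ and proved that the droplet converges to a Brownian motion, when time is measured in units of the inverse $\theta_\beta$ of its mean-square displacement per unit of time. For this implicitly defined scale they obtained, under growth conditions on $n$ and $L$,
\begin{equation}\label{glb}
c\,n^{-2}\,e^{2\beta}\;\le\;\theta_\beta\;\le\;C\,n^2\,e^{2\beta}\;.
\end{equation}
In \cite[Remark 1.4]{gl} they argue that the true order should lie between $ne^{2\beta}$ and $n^2e^{2\beta}$, and leave its determination open. The obstacle is a random walk on a seven-dimensional graph, which describes how the particles are distributed along the boundary of the droplet.

We prove that
\[
\theta_\beta\;\sim\;\frac{n\,e^{2\beta}}{2\sigma^2}\;,\qquad \sigma^2=5.949\ldots\;,
\]
and we obtain the asymptotics of every jump rate. The main observation is that, for large $n$, the seven-dimensional graph is electrically equivalent to a star whose arms are one-dimensional chains of resistors. The resistances along these arms can be counted exactly. We also obtain the Brownian limit under weaker hypotheses than in \cite{gl}.

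\medskip
Several ingredients come from earlier work. The motion of a row of particles along the border of a droplet at the cost of one unit of energy appears in the study of nucleation by den Hollander, Olivieri and Scoppola \cite{hos} and by Bovier, den Hollander and Nardi \cite{bhn}. The shallow valleys visited between two squares were identified in \cite{bl15}. The periodic graph formed by squares and rectangles, the estimate on the number of accessible configurations, and an upper bound of order $n^{-1}e^{-2\beta}$ for the rate of escape from a square are in \cite{gl}. The use of variational principles to obtain sharp metastable rates goes back to Bovier, Eckhoff, Gayrard and Klein \cite{begk}, and averaging over paths is a standard way to bound a resistance \cite[Chapter 2]{lp}.

Other regimes of the same dynamics have been examined more recently. Kim \cite{kim} described the hierarchy of time scales on a fixed torus when the particles are so numerous that the ground states are strips. Baldassarri et al.\ \cite{bg} studied droplets immersed in a rarefied gas. The dependence of the mobility of an island on its size is also a classical question in surface physics; see \cite{lle} for a related model.

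\section{Notation and Results}

Let $\Lambda_L=(\bb Z/L\bb Z)^2$. When a point of $\Lambda_L$ is regarded as a vector, we take its representative in $(-L/2,L/2]^2$, and $|x|$ is the Euclidean norm. A configuration is a set $A\subset\Lambda_L$ of $n^2$ occupied sites. Its energy is
\[
h(A)\;=\;2n(n-1)\;-\;\#\big\{\{u,v\}\subset A:\ u,v\text{ are nearest neighbors}\big\}\;.
\]
A \emph{move} takes a particle from $u\in A$ to a neighboring site $v\notin A$, and its result is denoted by $A^{u,v}$. The Kawasaki dynamics $\eta_t$ performs each move $A\to A'$ at rate $\exp\{-\beta[h(A')-h(A)]_+\}$. It is reversible with respect to the measure $e^{-\beta h}$.

We always assume that $L>2n$. Let $Q_x=x+\{0,\dots,n-1\}^2$ and $\Omega^0=\{Q_x:x\in\Lambda_L\}$. The squares have energy $0$, and they are the ground states \cite{bl15}. The process starts from $Q_0$. Its trace on $\Omega^0$, obtained by stopping the clock whenever $\eta_t\notin\Omega^0$, is written $Q_{X(t)}$. By translation invariance $X$ is a random walk on $\Lambda_L$. Denote by $r_\beta(x)$, $x\ne0$, the rate of its jumps of size $x$, and set, as in \cite{gl},
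\[
\theta_\beta^{-1}\;=\;\sum_{x\ne0}|x|^2\,r_\beta(x)\;.
\]

To describe the limit, let
\begin{equation}\label{const}
g_j=1+j(j+1)+\binom{j+2}{4}\;,\qquad \mf s=\sum_{j\ge1}\frac1{g_j}\;,\qquad
\alpha=\frac2{\mf s}\;,\qquad\gamma=\frac2{1+\mf s}\;,
\end{equation}
so that $(g_j)_{j\ge0}=(1,3,8,18,36,\dots)$, and let $\sigma^2=\alpha+2\gamma$. For $k\in\bb R^2$ put $\lambda_i=\sin^2(k_i/2)$ and
\begin{equation}\label{psi}
\psi(k)=\phi(\lambda_1,\lambda_2)+\phi(\lambda_2,\lambda_1)\;,\qquad
\phi(s,t)=2\alpha\,\frac{\alpha s(1+s)+\gamma(s+t)}{\alpha(1+s)+\gamma(s+t)}\;.
\end{equation}
For $x\in\bb Z^2\setminus\{0\}$ let
\[
\rho(x)\;=\;-\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\psi(k)\cos(k\cdot x)\,dk\;.
\]
We show in Lemma \ref{limit} that $\rho(x)>0$ for every $x\neq0$, that $\rho$ decays exponentially, and that $\sum_x|x|^2\rho(x)=2\sigma^2$. The main result is the following.

\begin{theorem}\label{t1}
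Let $n=n(\beta)\to\infty$ and $L=L(\beta)>2n$ be such that
\begin{equation}\label{h1}
\lim_{\beta\to\infty}n\,(n^8+L^2)\,e^{-\beta}\;=\;0\;.
\end{equation}
Then $X(t\,ne^{2\beta})$ converges in the Skorohod topology to the random walk on $\bb Z^2$ which jumps from $x$ to $y\neq x$ at rate $\rho(y-x)$. Moreover, for every $t>0$,
\begin{equation}\label{neg}
\lim_{\beta\to\infty}\mb E\Big[\int_0^t\mb 1\{\eta(s\,ne^{2\beta})\notin\Omega^0\}\,ds\Big]\;=\;0\;.
\end{equation}
\end{theorem}

The next result is an estimate of the rates which holds at finite temperature.

\begin{theorem}\label{t2}
There are absolute constants $n_\star$ and $C$ such that, for all $n\ge n_\star$, $L>2n$ and $\beta\ge\log n$,
\[
\sum_{x\in\Lambda_L\setminus\{0\}}|x|^2\,\big|\,ne^{2\beta}r_\beta(x)-\rho(x)\,\big|
\;\le\;C\,n^{-1/21}\;+\;C\,nL^2(n^8+L^2)\,e^{-\beta}\;.
\]
In particular, $\theta_\beta\sim ne^{2\beta}/(2\sigma^2)$ if $n\to\infty$ and $nL^2(n^8+L^2)e^{-\beta}\to0$.
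\end{theorem}

Let $\tau$ be the first time at which $h(\eta_t)\ge3$. We shall see that before time $\tau$ at most one particle is isolated, and that the others form a droplet with sides at most $n+2$. Let $\mb m(t)\in\bb R^2$ be the displacement of the center of mass of this droplet, obtained by adding its successive increments. For definiteness, $\mb m$ is frozen from time $\tau$ on.

\begin{theorem}\label{t3}
Let $n=n(\beta)\ge n_\star$, $L=L(\beta)>2n$ and $\ell=\ell(\beta)\to\infty$ be such that
\begin{equation}\label{h2}
\lim_{\beta\to\infty}\ell^2\,n\,(n^8+L^2)\,e^{-\beta}\;=\;0\;.
\end{equation}
Then $\mb P[\tau\le t\,\ell^2ne^{2\beta}]\to0$ for every $t$. There are numbers $\sigma_\beta>0$, with $|\sigma_\beta^2-\sigma^2|\le Cn^{-1/20}$, such that $\mb m(t\,\ell^2ne^{2\beta})/(\sigma_\beta\,\ell)$ converges in the Skorohod topology to a standard planar Brownian motion. If $n\to\infty$, one may take $\sigma_\beta=\sigma$.
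\end{theorem}

\begin{remark}
For fixed $n$ and $L$, the rates of the limit chain of \cite{bl15} are $r(x,y)=\lim_\beta e^{2\beta}r_\beta(y-x)$. Letting $\beta\to\infty$ in Theorem \ref{t2} gives
\[
\sum_{x\ne0}|x|^2\,|\,n\,r(0,x)-\rho(x)|\;\le\;Cn^{-1/21}\;,
\]
uniformly in $L$. Thus the size of the torus does not affect the rates to leading order, and jumps of every length survive in the limit.
\end{remark}

\begin{remark}
Condition \eqref{h2} is the hypothesis under which \cite[Theorem 1.2]{gl} confines the process to low energies, with $ne^{2\beta}$ in place of $\theta_\beta$. The Brownian limits in \cite{gl} require two more hypotheses. One involves an error term of size at least $n^4L^{1/2}e^{-\beta/4}$, and the other excludes length scales $\ell$ of order $n$ or less. Neither is needed here. Similarly, the lower bound in \eqref{glb} is proved in \cite{gl} under a condition which forces $n^8L^{10}e^{-\beta}$ to be bounded, and for $n\to\infty$ this implies the condition in Theorem \ref{t2}. We do not claim that the growth conditions or the error exponents above are optimal.
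\end{remark}

\begin{remark}
Since $24g_j=t^2+22t+24$ with $t=j(j+1)$, partial fractions give
\[
1+\mf s=\frac{6\pi}{\sqrt{97}}\Big(\frac{\tanh\pi c_-}{c_-}-\frac{\tanh\pi c_+}{c_+}\Big)\;,\qquad
c_\pm=\Big(\frac{43}4\pm\sqrt{97}\Big)^{1/2}.
\]
Numerically, $\mf s\approx0.5841$, $\alpha\approx3.424$, $\gamma\approx1.263$ and $\sigma^2\approx5.949$.
\end{remark}

Section \ref{sketch} outlines the argument. Section \ref{valleys} describes the configurations visited before time $\tau$, and Section \ref{cond} computes the conductances between them. The theorems are proved in Section \ref{tunnel}. Two general lemmas on networks are collected in Section \ref{general}.

\section{Sketch of the proof}\label{sketch}

Let $\bb G$ be the graph whose vertices are the configurations with $h\le2$ and whose edges are the moves between them. Give the edge $\{A,A'\}$ the conductance
\begin{equation}\label{conduct}
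c(A,A')\;=\;\exp\big\{\beta\,\big(2-\max\{h(A),h(A')\}\big)\big\}\;.
\end{equation}
If the moves which leave $\bb G$ are suppressed, the jump rates of the trace on $\Omega^0$ are $e^{-2\beta}$ times the effective conductances between the squares in this network.

Apart from some dead ends, the accessible part of $\bb G$ consists of \emph{wells} and \emph{rooms}. In a well, all particles but one lie in an $n\times n$ square or in an $(n\pm1)\times(n\mp1)$ rectangle. In a room, the particles fill the interior of a slightly larger box and form a bar on each of its four sides. The bars can slide, and they exchange particles at the corners. The process passes from a room to a well when one bar is reduced to a single particle. A slide of a bar of $j$ particles is a path of resistance $j$.

Consider the configurations of a room in which a given bar has $m\ll n$ particles and touches a given corner. To increase $m$, a bar of about $n$ particles must slide into that corner. The number of such slides is $g_m$ or $g_{m-1}$, according to the type of the adjacent well, and each has resistance about $n$.

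Rearranging the three long bars without changing $m$ also requires slides of resistance about $n$. However, the short bar can first be moved, at small cost, to any of $\sqrt n$ positions, and this provides $\sqrt n$ parallel routes. The resistance between two such configurations is therefore only of order $\sqrt n$. On the scale $n$ they are short-circuited, and the approach to the well becomes a one-dimensional chain. Taking both corners into account, its resistance is $(n/2)\sum_m1/g_m$ or $(n/2)\sum_m1/g_{m-1}$, that is, $n/\alpha$ or $n/\gamma$. The rest of the room is so well connected that it acts as a single vertex.

We turn this picture into a two-sided comparison of Dirichlet forms with an explicit periodic network. Applied to plane waves, the comparison estimates the characteristic exponent of the trace process with a small \emph{relative} error. Hence it controls the individual rates and the diffusion constant at the same time.

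From now on $n\ge n_\star$, where $n_\star$ is a sufficiently large absolute constant, $L>2n$ and $\beta\ge\log n$. Constants $c$, $C$ are positive and absolute, and may change from line to line.

\section{The shallow valleys}\label{valleys}

The sets described in this section are those of \cite{bl15,gl}, grouped differently. The upper bound in Section \ref{cond} depends on all the edges of $\bb G$ between them, so we give a complete proof of the classification.

Let $d_A(u)$ be the number of neighbors of $u$ which belong to $A$. Then
\begin{equation}\label{cost}
h(A^{u,v})-h(A)\;=\;d_A(u)-d_A(v)+1\;.
\end{equation}
A \emph{run} is a maximal interval of occupied sites in a row or in a column. If no row or column of the torus is full, $h(A)+2n$ is the total number of horizontal and vertical runs.

\subsection{Bases and frames}
The \emph{sides} of a box are its two extreme rows and its two extreme columns. The \emph{core} is what remains when the sides are removed. A \emph{base} is a box of dimensions $n\times n$ (a square) or $(n\pm1)\times(n\mp1)$ (a rectangle). A \emph{frame} is a box of dimensions $(n+1)\times n$ or $(n+2)\times(n-1)$, in either orientation. Adding a row or a column to a base produces a frame.

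If $S$ is a side of a frame $\Phi$, the box $\Phi\setminus S$ has dimensions $(n+j)\times(n-j)$ for some $j$. It has at most $n^2$ sites, and it is a base if and only if it has at least $n^2-1$ sites. In this case we call $S$ an \emph{exit} of $\Phi$. When we use coordinates, an isometry has been applied so that $\Phi=\{0,\dots,a-1\}\times\{0,\dots,b-1\}$.

A configuration $A$ is \emph{framed} in $\Phi$ if it is contained in $\Phi$, contains the core of $\Phi$, and meets the four sides. Counting runs, we see that $h(A)=1$ if $A\cap S$ is an interval for each side $S$, and that $h(A)=2$ if one side carries two runs and the others one. A side with two runs is \emph{broken}. The particles of an unbroken side form its \emph{bar}. Since $|\Phi\setminus S|\le n^2$, at most $|A\cap S|$ sites of $\Phi\setminus S$ are empty. Every side has at least $n-1$ sites, and so
\begin{equation}\label{long}
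|A\cap S'|\;\ge\;n-2-|A\cap S|\qquad\text{for distinct sides }S,S'.
\end{equation}

The \emph{well} of a base $B$ and the \emph{room} of a frame $\Phi$ are
\begin{align*}
\mc W(B)&=\{A:\ h(A)\le2,\ |A\setminus B|\le1\}\;,\\
\mc R(\Phi)&=\{A\text{ framed in }\Phi:\ h(A)\le2,\ |A\cap S|\ge2\text{ for all sides }S\}\;,
\end{align*}
with the convention that isolated vertices of $\bb G$ are discarded from $\mc R(\Phi)$.

These sets are pairwise disjoint. Indeed, two distinct bases share at most $n^2-n$ sites, and a framed configuration determines its frame. Moreover, a base which contains all but one of the particles of a configuration framed in $\Phi$ must miss a whole side of $\Phi$, and that side then carries only one particle.

The following facts are immediate from the definitions.

\begin{lemma}\label{facts}
Let $A$ be framed in $\Phi$, with $h(A)\le2$.
\begin{enumerate}
\item If a side $S$ carries exactly one particle, then $S$ is an exit and $A\in\mc W(\Phi\setminus S)$.
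\item Suppose that every side carries at least two particles. Then $d_A(u)\ge2$ for $u\in A$, unless $u$ is a run of length one in a broken side, in which case $d_A(u)=1$. Also $d_A(v)\le2$ for $v\notin A$, unless $v$ is a gap of length one in a broken side, in which case $d_A(v)=3$. Finally, $d_A(v)\le1$ for $v\notin\Phi$.
\end{enumerate}
\end{lemma}

\subsection{The tails}
Call a framed configuration $A$ with $h(A)=1$ a \emph{root} if, in suitable coordinates,
\[
(2,0)\in A\;,\qquad(1,0)\notin A\;,\qquad(0,1)\notin A\;,
\]
and the left, top and right sides carry at least two particles each. The bottom side is unbroken, so $(0,0)\notin A$. The left bar therefore starts at some height $J\ge2$. Let
\[
A^*=A\cup\{(1,0)\}\;,\qquad A_j=A^*\setminus\{(1,j)\}\;,\quad0\le j<J\;.
\]
Then $A_0=A$, and $h(A_j)=2$ for $j\ge1$. We call $\{A_1,\dots,A_{J-1}\}$ a \emph{tail} with root $A$.

\begin{lemma}\label{tail}
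For $1\le j<J$, the only neighbors of $A_j$ in $\bb G$ are $A_{j-1}$ and, if $j+1<J$, $A_{j+1}$.
\end{lemma}

\begin{proof}
The set $A^*$ contains the core, and each of its sides is an interval of at least two sites. Hence its sites have at least two occupied neighbors, and the other sites have at most two. The site $(1,j+2)$ belongs to $A^*$. This is clear if it lies in the core. Otherwise $j+2=J+1=b-1$, so the corner $(0,b-1)$ is occupied, and then so is its neighbor in the top bar.

Removing $(1,j)$ from $A^*$ affects three particles. In $A_j$, the particle at $(2,j)$ has three neighbors. The one at $(1,j+1)$ has two if $j+1<J$, and three if $j+1=J$. The one at $(1,j-1)$ has two if $j\ge2$, and one if $j=1$. The only empty site with three occupied neighbors is $(1,j)$.

By \eqref{cost}, a move $u\to v$ from $A_j$ stays in $\bb G$ only if $d_{A_j}(v)>d_{A_j}(u)$. If $v=(1,j)$, this gives the two moves in the statement. Otherwise we must have $j=1$ and $u=(1,0)$. But then $v$ is $(0,0)$ or $(1,-1)$, and these sites have only one occupied neighbor.
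\end{proof}

A configuration in a tail has at least two particles on each side of its frame and a hole in the core, so it belongs to no well and to no room. By the lemma, a tail is a path attached to the rest of $\bb G$ only at its root. By Lemma \ref{facts}, the root belongs to a room or to a well.

\subsection{The rooms}

\begin{lemma}\label{room}
Let $A\in\mc R(\Phi)$ and let $A'$ be a neighbor of $A$ in $\bb G$. Then $A'$ belongs to $\mc R(\Phi)$, or to $\mc W(\Phi\setminus S)$ for an exit $S$, or to a tail with root $A$. If $A'\in\mc R(\Phi)$, the particle moves along a side which is broken in $A$ or in $A'$, and the other three sides are unbroken in both configurations.
\end{lemma}

\begin{proof}
Write $A'=A^{u,v}$. By \eqref{cost} and Lemma \ref{facts}, $d_A(u)=d_A(v)=2$ if $h(A)=1$, and $d_A(v)>d_A(u)\ge1$ if $h(A)=2$. In both cases $v\in\Phi$. If $u$ is not in the core, $A'$ is framed in $\Phi$, and the first assertion follows from Lemma \ref{facts}(1).

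Suppose that $u$ is in the core and $h(A)=1$. Then $u$ is a corner of the core, and its two neighbors outside the core are empty. We may assume that $u=(1,1)$ and $v=(1,0)$. The second occupied neighbor of $v$ is not $(0,0)$, because the bottom bar has at least two particles. It is therefore $(2,0)$. Hence $A$ is a root and $A'=A_1$.

Suppose that $u$ is in the core and $h(A)=2$. Then $d_A(u)=2$ and $d_A(v)=3$. We may assume that $v=(j,0)$, $u=(j,1)$ and $(j\pm1,0)\in A$. Each of the sites $(j\pm1,1)$ is either in the core or next to an occupied corner on an unbroken side, so both are occupied. Since $(j,2)\in A$, we get $d_A(u)=3$, a contradiction.

Finally, let $A'\in\mc R(\Phi)$. Then $u$ and $v$ lie on a common side $S$. As $S$ carries at least two particles, it is broken in $A$ or in $A'$, say in $A$. The other sides are then unbroken in $A$. One of them could become broken only if $v$ is a corner. In that case $v$ is a run of length one of $A'\cap S$, so $S$ is also broken in $A'$. Two broken sides would give $h(A')\ge3$.
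\end{proof}

\subsection{The wells}
If $A\in\mc W(B)$ and $A\ne B$, then $A=D\cup\{z\}$, with $z\notin B$ and $D\subset B$. Here $D=B$ if $B$ is a rectangle, and $D=B\setminus\{w\}$ if $B$ is a square. Put $e=0$ in the first case and $e=d_B(w)-2$ in the second. Then
\begin{equation}\label{hw}
h(A)\;=\;2+e-d_D(z)\;,\qquad d_D(z)\le1\;.
\end{equation}
In particular $e\le1$, and $h(A)\ge1$.

\begin{lemma}\label{well}
Let $A\in\mc W(B)$ and let $A'\notin\mc W(B)$ be a neighbor of $A$ in $\bb G$. Then either $A'$ belongs to a tail with root $A$, or there is a frame $\Phi$ with an exit $S$ such that $B=\Phi\setminus S$ and $A'\in\mc R(\Phi)$. In the latter case:
\begin{enumerate}
\item $A'\cap S$ consists of a corner $v$ of $\Phi$ and its neighbor, and $v$ is a run of length one in the other side which contains it;
\item $A$ has energy $1$, or is adjacent in $\bb G$ to an element of $\mc W(B)$ of energy $1$.
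\end{enumerate}
\end{lemma}

\begin{proof}
Necessarily $A=D\cup\{z\}$, and the move takes some $u\in D$ to a site $v\notin B$. The only neighbor of $v$ in $B$ is $u$. Hence
\[
h(A')\;=\;2+e+d_D(u)-d_{D\setminus\{u\}}(z)-\mb 1\{|v-z|=1\}\;.
\]
We always have $e+d_D(u)\ge2$. Therefore $h(A')\le2$ forces three things: $e+d_D(u)=2$, the sites $v$ and $z$ are neighbors, and $z$ has a neighbor $u'\in D\setminus\{u\}$. It follows that $v$ and $z$ lie on the same line $S$ bordering $B$, and that $u'$ is a neighbor of $u$. Let $\Phi=B\cup S$.

Assume that $u$ is a corner of $B$, so that $v$ is a corner of $\Phi$. If $e=0$, the hole $w$, when there is one, is a corner of $B$, and $h(A)=1$. If $e=1$, then $d_D(u)=1$, so $w$ is the neighbor of $u$ in $B$ other than $u'$. Moving the particle from $u$ to $w$ then produces an element of $\mc W(B)$ of energy $1$. In both cases neither $u$ nor $w$ lies in the core of $\Phi$. Hence $A'\in\mc R(\Phi)$, and (1) and (2) hold.

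If $u$ is not a corner of $B$, then $d_B(u)=3$. Thus $e=0$, $B$ is a square, and $w$ is a corner of $B$ adjacent to $u$. In suitable coordinates $S$ is the bottom side, $w=(0,1)$, $u=(1,1)$, $v=(1,0)$ and $z=(2,0)$. So $A$ is a root and $A'=A_1$.
\end{proof}

A configuration of a well which is adjacent in $\bb G$ to a room is called a \emph{gate}.

\subsection{The set $\Xi$}
Let $\Xi$ be the union of all wells, rooms and tails. By Lemmas \ref{tail}, \ref{room} and \ref{well}, no edge of $\bb G$ leaves $\Xi$. Thus $\tau$ is the exit time from $\Xi$.

\begin{lemma}\label{count}
We have $|\Xi|\le CL^2(n^8+L^2)$ and
\begin{equation}\label{eps}
\varepsilon\;:=\;\frac1{L^2}\sum_{A\to A'}e^{-\beta h(A')}\;\le\;C\,(n^8+L^2)\,e^{-3\beta}\;,
\end{equation}
where the sum runs over the moves with $A\in\Xi$ and $A'\notin\Xi$.
\end{lemma}

\begin{proof}
There are $7L^2$ bases and frames. By \eqref{hw}, a well has at most $CL^2$ elements. A framed configuration of energy $1$ is determined by the eight ends of its bars, subject to one linear relation which fixes the number of particles. So there are at most $Cn^7$ of them in a given frame, and they are the roots of at most $Cn^8$ tail configurations.

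An element of a room with energy $2$ is determined by the ten ends of its runs. It is not isolated in $\bb G$, so by \eqref{cost} and Lemma \ref{facts} its broken side has a run or a gap of length one. This is a second linear relation, and there are at most $Cn^8$ such elements. The first bound follows.

A configuration $A\in\Xi$ admits $4n+2h(A)\le4n+4$ moves. A move $u\to v$ raises the energy by $3$ unless $d_A(u)\le2$ or $d_A(v)\ge2$. In a framed configuration, such a site $u$ or $v$ is a corner of the core, an end of a run in a side, or a neighbor of such an end. Configurations in wells and tails differ from a base or from a framed configuration in at most two sites. Hence at most $C$ moves from $A$ raise the energy by less than $3$.

Since $h(A')\ge3$ in \eqref{eps}, a square contributes at most $4ne^{-3\beta}$ to the sum. Any other $A\in\Xi$ contributes at most $Ce^{-3\beta}+(4n+4)e^{-4\beta}\le Ce^{-3\beta}$.
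\end{proof}

\section{Conductances among the shallow valleys}\label{cond}

\subsection{Two periodic networks}
Bases and frames are called \emph{cells}. The cell of a configuration is $B$ on $\mc W(B)$ and $\Phi$ on $\mc R(\Phi)$. On a tail it is the cell of the root. Along an edge of $\Xi$, the cell is unchanged, or gains or loses one side.

We unwind the torus as follows. Let $\widehat\Xi$ be the set of pairs formed by a configuration of $\Xi$ and a box of $\bb Z^2$ which projects onto its cell. Join two pairs if the configurations are adjacent in $\bb G$ and one box contains the other, and use the conductances \eqref{conduct}. This is a covering graph of $\Xi$, on which $\bb Z^2$ acts freely by translations. Its wells and rooms are indexed by the cells of $\bb Z^2$, and we keep the same notation for them. The \emph{position} $Y$ of a cell, or of a vertex with that cell, is the center of the cell minus the center of $Q_0$.

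The second network, $\mc N$, has the cells of $\bb Z^2$ as vertices. For each exit $S$ of each frame $\Phi$, it has an edge between $\Phi$ and $B=\Phi\setminus S$, with conductance
\[
\kappa(B)=\alpha\ \text{ if $B$ is a square}\;,\qquad\kappa(B)=\gamma\ \text{ if $B$ is a rectangle}\;.
\]

In either network, for a set $E$ of edges and a complex function $F$, let
\[
\mc D(F;E)\;=\;\sum_{\{A,A'\}\in E}c(A,A')\,|F(A')-F(A)|^2\;.
\]
Call $F$ a \emph{$k$-wave} if $F(A+x)=e^{ik\cdot x}F(A)$ for all $x\in\bb Z^2$. Its energy $\mc E(F)$ is $\mc D(F;E)$, where $E$ contains one edge from each translation class.

Let $\rho_\beta(x)$ be the effective conductance between $Q_0$ and $Q_x$ in $\widehat\Xi$, as defined in Lemma \ref{wave}. It is invariant under the symmetries of the square. By that lemma,
\begin{equation}\label{var}
\psi_\beta(k):=\sum_{x\ne0}\rho_\beta(x)\,(1-\cos k\cdot x)=\min\{\mc E(F):F\text{ is a $k$-wave},\ F(Q_0)=1\}\;.
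\end{equation}

\begin{lemma}\label{limit}
In the network $\mc N$, the minimum in \eqref{var} equals $\psi(k)$ and the effective conductances are $\rho(x)$. Moreover, $0<\rho(x)\le Ce^{-c|x|}$ for $x\neq0$, and $\psi(k)=\frac12\sigma^2|k|^2+O(|k|^4)$.
\end{lemma}

\begin{proof}
The cells of dimensions $(n+1)\times n$, $(n+1)\times(n-1)$ and $(n+2)\times(n-1)$ have positions in $\bb Z^2+(\frac12,0)$, $\bb Z^2+(\frac12,\frac12)$ and $\bb Z^2+(0,\frac12)$, respectively. On these three families a $k$-wave has the form $u\,e^{ik\cdot Y}$, $v\,e^{ik\cdot Y}$ and $w\,e^{ik\cdot Y}$. The edges incident to them contribute
\[
\sum_\pm\Big(\alpha\,|1-ue^{\pm ik_1/2}|^2+\gamma\,|u-ve^{\pm ik_2/2}|^2+\gamma\,|v-we^{\pm ik_1/2}|^2\Big)
\]
to the energy. Minimizing over $w$ turns the third term into $2\gamma\lambda_1|v|^2$. Minimizing next over $v$ turns the last two terms into $2\Gamma|u|^2$, with $\Gamma=\gamma(\lambda_1+\lambda_2)/(1+\lambda_1)$. The minimum over $u$ is
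\[
2\alpha\,\frac{\alpha\lambda_1+\Gamma}{\alpha+\Gamma}\;=\;\phi(\lambda_1,\lambda_2)\;.
\]
The cells of the other orientation contribute $\phi(\lambda_2,\lambda_1)$. This proves the first assertion, and the second follows from Lemma \ref{wave} by Fourier inversion.

The three families above form a connected subgraph of $\mc N$ which is adjacent to every square, so $\rho(x)>0$. The function $\psi$ is periodic and real analytic, so $\rho$ decays exponentially. The expansion at $k=0$ is read from \eqref{psi}.
\end{proof}

The rest of this section proves the following estimate.

\begin{proposition}\label{main}
For all $k\in\bb R^2$, $\ |n\,\psi_\beta(k)-\psi(k)|\le Cn^{-1/20}\,\psi(k)$.
\end{proposition}

\subsection{Slides and transfers}
Let $A$ and $A'$ be framed in $\Phi$ with energy $1$, and assume that one of them has at least two particles on every side. Suppose that $A'$ is obtained from $A$ by shifting a bar of $j\ge2$ particles by one step along its side. Moving these particles one at a time, the leading one first, gives a path from $A$ to $A'$, which we call a \emph{slide}.

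Each intermediate configuration is $A\cup A'$ with one site removed. It has one broken side and belongs to $\mc R(\Phi)$. So a slide consists of $j\le n+2$ edges of conductance $1$. An intermediate configuration determines $A$ and $A'$, and hence distinct slides have no edge in common. A bar may always be shifted onto an empty non-corner site of its side. It may be shifted into a corner when the other neighbor of that corner in $\Phi$ is occupied.

Set $m_0=\lceil n^{1/10}\rceil$. Fix a frame $\Phi$ and an exit $S$, and let
\[
B=\Phi\setminus S\;,\qquad\delta=n^2-|B|\in\{0,1\}\;.
\]
Choose coordinates in which $S$ is the right side, with top corner $c^+$ and bottom corner $c^-$. For $1\le m\le m_0$, let $\mc L^\pm_m$ be the set of framed configurations of energy $1$ which have $m$ particles on $S$, one of them at the neighbor of $c^\pm$ in $S$. Such a configuration has $m-\delta$ empty sites in $B$.

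For $m<m_0$, let $\mc T^+_m$ be the set of slides which start in $\mc L^+_m$ and shift the top bar into $c^+$. These \emph{transfers} end in $\mc L^+_{m+1}$. Define $\mc T^-_m$ symmetrically.

\begin{lemma}\label{number}
For $1\le m<m_0$, $\ |\mc T^\pm_m|=g_{m-\delta}$.
\end{lemma}

\begin{proof}
The initial configuration of a transfer in $\mc T^+_m$ has its right bar just below $c^+$ and contains $(a-2,b-1)$. It is determined by its $m-\delta$ empty sites in $B$. All sides are unbroken, so these sites form three groups.

At each of the two left corners, the group is empty, or consists of the corner, $i\ge0$ consecutive sites of its row, and $i'\ge0$ consecutive sites of its column. The third group consists of $i''\ge0$ consecutive sites at the right end of the bottom row of $B$. Since $m_0$ is much smaller than $n$, the groups do not interfere with one another. The generating function of their total size is
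\[
\Big(1+\frac q{(1-q)^2}\Big)^2\frac1{1-q}\;=\;\frac1{1-q}+\frac{2q}{(1-q)^3}+\frac{q^2}{(1-q)^5}\;=\;\sum_{j\ge0}g_j\,q^j\;.\qedhere
\]
\end{proof}

Let $\Sigma=\sum_{m=1}^{m_0-1}1/g_{m-\delta}$. By \eqref{const},
\begin{equation}\label{Sigma}
0\;\le\;\frac2{\kappa(B)}-\Sigma\;\le\;C\,m_0^{-3}\;.
\end{equation}

\subsection{The upper bound}
We build a test function which depends on the length of the short bar and varies linearly along each transfer. Let
\[
n'=n-2m_0\;,\qquad\chi(t)=\min\Big\{\frac{[t-1]_+}{n'}\,,\,1\Big\}\;.
\]
For $A\in\mc R(\Phi)$, let $t^+$ be the length of the run of the top side which contains $c^+$, with $t^+=0$ if $c^+$ is empty. Define $t^-$ in the same way for the bottom side, and put
\[
\mu_S(A)\;=\;|A\cap S\setminus\{c^+,c^-\}|\;+\;\chi(t^+)\;+\;\chi(t^-)\;.
\]
Let $\varphi$ be the continuous function on $[0,\infty)$ which equals $1$ on $[0,1]$, vanishes on $[m_0,\infty)$, and has slope $-1/(\Sigma\,g_{m-\delta})$ on $[m,m+1]$ for $1\le m<m_0$. Set $\varphi_S(A)=\varphi(\mu_S(A))$.

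Suppose that $\varphi_S$ is nonzero at one end of an edge of $\mc R(\Phi)$. Then $S$ carries at most $m_0+2$ particles at both ends. By \eqref{long}, every other side carries at least $n'+2$ particles at both ends. In particular, $\varphi_{S'}$ vanishes at both ends for every other exit $S'$.

\begin{lemma}\label{test}
The sum of $|\varphi_S(A')-\varphi_S(A)|^2$ over the edges with both ends in $\mc R(\Phi)$ equals $2/(n'\Sigma)$.
\end{lemma}

\begin{proof}
Consider an edge along which $\varphi_S$ changes, and recall the last assertion of Lemma \ref{room}. If the particle moved along $S$ or along the opposite side, the top and bottom sides would be unbroken at both ends, with at least $n'+2$ particles each. Then $\mu_S$ would be the number of particles on $S$, which does not change. So the particle moves along the top or the bottom side, say the top, and only the term $\chi(t^+)$ changes.

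If the particle enters or leaves $c^+$, then $t^+$ passes between $0$ and $1$, and $\chi(t^+)$ stays equal to $0$. Hence $t^+$ passes between $t$ and $t+1$ for some $1\le t\le n'$. At the end of the edge where $t^+=t$, the top side has two runs separated by one empty site. The edge therefore belongs to a slide of the top bar into $c^+$.

Let $m\geq 1$ be the number of particles on $S$ at the start of this slide. Along the edge, $\mu_S$ passes between $m+(t-1)/n'$ and $m+t/n'$. Since $\varphi_S$ changes, $m<m_0$, and the slide belongs to $\mc T^+_m$.

Conversely, each transfer in $\mc T^\pm_m$ contains exactly $n'$ such edges. By Lemma \ref{number}, the sum equals
\[
\sum_{m=1}^{m_0-1}2\,g_{m-\delta}\;n'\,\Big(\frac1{n'\,\Sigma\,g_{m-\delta}}\Big)^2\;=\;\frac2{n'\,\Sigma}\;.\qedhere
\]
\end{proof}

Let $f$ be the minimizing $k$-wave on $\mc N$. Define $F=f(B)$ on $\mc W(B)$, and
\[
F\;=\;f(\Phi)+\sum_{S\text{ exit of }\Phi}\big[f(\Phi\setminus S)-f(\Phi)\big]\,\varphi_S\qquad\text{on }\mc R(\Phi)\;.
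\]
On a tail, give $F$ its value at the root. Then $F$ is a $k$-wave with $F(Q_0)=1$.

By Lemma \ref{well}(1), a configuration of $\mc R(\Phi)$ which is adjacent to $\mc W(\Phi\setminus S)$ has $\mu_S=1$, so $F$ equals $f(\Phi\setminus S)$ there. Hence $F$ varies only along edges inside the rooms. These edges have conductance $1$, and along each of them at most one $\varphi_S$ varies. By \eqref{var}, Lemma \ref{test} and \eqref{Sigma},
\begin{equation}\label{upper}
\psi_\beta(k)\;\le\;\mc E(F)\;\le\;\frac{1+Cn^{-3/10}}n\,\psi(k)\;.
\end{equation}

\subsection{The lower bound}
Let $F$ be any function on $\widehat\Xi$, and keep $\Phi$, $S$ and $B$ as above. Let $E_B$ be the set of edges inside $\mc W(B)$, and $E_\Phi$ the set of edges with at least one end in $\mc R(\Phi)$. Write
\[
\|F\|_B=\mc D(F;E_B)^{1/2}\;,\qquad\|F\|_\Phi=\mc D(F;E_\Phi)^{1/2}\;.
\]
We use Lemma \ref{paths} repeatedly. It says that $r$ edge-disjoint routes of resistance at most $R$ bound an averaged increment of $F$ by $\sqrt{R/r}$ times the square root of the Dirichlet form.

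Choose a reference point $o_B$ in each well. For a square, $o_B=B$. For a rectangle, $o_B$ is $B$ together with the site below its lower left corner.

\begin{lemma}\label{l1}
If $A\in\mc W(B)$ has energy $1$ or is a gate, then $|F(A)-F(o_B)|\le C\|F\|_B$.
\end{lemma}

\begin{proof}
By Lemma \ref{well}(2) we may assume that $h(A)=1$. Then $A=D\cup\{z\}$ with $e=0$ in \eqref{hw}. Move $z$ around the cycle formed by the $4n+4$ sites which surround $B$. The energy equals $1$, except at the four diagonal sites and at the two sites next to the missing corner, where it equals $2$. Thus at most $12$ edges of this cycle have conductance $1$, and the others have conductance $e^\beta\ge n$. The total resistance is bounded. The cycle contains $o_B$ if $B$ is a rectangle, and it contains a neighbor of $o_B$ if $B$ is a square.
\end{proof}

The next lemma is the short circuit mentioned in Section \ref{sketch}.

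\begin{lemma}\label{l2}
Let $2\le m\le m_0$. If $A,A'\in\mc L^+_m$, or if $A,A'\in\mc L^-_m$, then
\[
|F(A)-F(A')|\;\le\;C\,m\,n^{1/4}\,\|F\|_\Phi\;.
\]
\end{lemma}

\begin{proof}
We treat $\mc L^+_m$. Let $D=A\cap B$, $D'=A'\cap B$ and $r=\lfloor\sqrt n\rfloor$. For $0\le i<r$, let $I_i$ be the interval of $m$ sites of $S$ whose highest site is at height $b-2-i$. It contains no corner. At most $r$ slides of the right bar, each with $m$ edges, lead from $A$ to $D\cup I_i$. Hence
\begin{equation}\label{short}
|F(A)-F(D\cup I_i)|\;\le\;\sqrt{mr}\,\|F\|_\Phi\;,
\end{equation}
and the same holds for $A'$ and $D'$.

We claim that at most $5m^2$ slides of the other three bars, all within $B$, lead from $D\cup I_i$ to a configuration which does not depend on $D$. Recall that $B$ has at most $m$ empty sites.

First we fill the bottom row of $B$. If it is not full, slide the bottom bar until its leftmost particle is at $(1,0)$. Then slide the left bar down until it covers $(0,0)$. This takes at most $2m$ slides and adds one particle to the bottom row. Repeat until the row is full.

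Next we fill the left column. If it is not full, then $(0,b-1)$ is empty. Slide the left bar up until it reaches $(0,b-2)$, slide the top bar to the left until it covers $(0,b-1)$, and slide the left bar down until it covers $(0,0)$. This takes at most $3m$ slides, adds one particle to the left column, and leaves the bottom row of $B$ full. Repeat until the column is full.

Each stage needs at most $m$ repetitions. At the end, all the empty sites of $B$ are at the right end of its top row. This proves the claim.

It follows that $D\cup I_i$ and $D'\cup I_i$ are joined by a path of at most $10m^2(n+2)$ edges, along which the occupied part of $S$ is always $I_i$. For different $i$ these paths are disjoint. By Lemma \ref{paths},
\[
\Big|\frac1r\sum_{i=0}^{r-1}\big[F(D\cup I_i)-F(D'\cup I_i)\big]\Big|\;\le\;\Big(\frac{10m^2(n+2)}r\Big)^{1/2}\|F\|_\Phi\;.
\]
Together with \eqref{short}, this proves the lemma.
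\end{proof}

We turn to the bulk of the room. Number the sides cyclically from $0$ to $3$, with $S$ as side $0$. Let $N_i$ be the number of non-corner sites of side $i$, and let $N=|\Phi|-n^2-4$. For both types of frame,
\[
n-6\le N\le n-4\;,\qquad N+2\le N_i\le N+6\;.
\]
Let $p=(p_0,\dots,p_3)$ be a vector of nonnegative integers with sum $N$. Denote by $\mc C_p$ the set of framed configurations with four empty corners and a bar of $N_i-p_i\ge2$ particles on side $i$. The bars are placed independently, and bar $i$ has $p_i+1$ possible positions. Let $\nu_p$ be the average of $F$ over $\mc C_p$.

Fix an assignment $p^*$ of integers at least $N/8$ to the four sides, with sum $N$. We take it independent of $S$, and the same for all translates of $\Phi$. Put $\nu_\Phi=\nu_{p^*}$.

\begin{lemma}\label{l3}
For every $A\in\mc L^+_{m_0}\cup\mc L^-_{m_0}$,
\[
|F(A)-\nu_\Phi|\;\le\;C\,\big(m_0\,n^{1/4}+\sqrt{n/m_0}\,\big)\,\|F\|_\Phi\;.
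\]
\end{lemma}

\begin{proof}
For an integer $u\ge1$, say that $p$ is \emph{$u$-balanced} if all its coordinates are at least $u$ and $p_1+p_2+p_3\le16u$. We first show that
\begin{equation}\label{bal}
|\nu_p-\nu_{p'}|\;\le\;C\sqrt{n/u}\;\|F\|_\Phi\qquad\text{if $p$ and $p'$ are $u$-balanced.}
\end{equation}
Any such $p$ is linked to $(N-3u,u,u,u)$ by three steps through $u$-balanced vectors: move the excess over $u$ from coordinate $2$ to coordinate $1$, then from $1$ to $0$, and then from $3$ to $0$. So we may assume that $p$ and $p'$ differ only on two adjacent sides.

Fix one of the at least $u^2$ placements of the other two bars. Two configurations of $\mc C_p$ and $\mc C_{p'}$ with this placement are joined as follows. Slide the two adjacent bars until both are next to their common corner. To pass a particle from one to the other, slide the first bar into the corner, and then slide the second bar, which now includes the corner, one step away from it. Both bars are then again next to the corner. Repeat this at most $16u$ times, and slide the two bars to their final positions.

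Positioning bar $i$ takes at most $p_i(N_i-p_i)$ edges, with $p'$ in place of $p$ at the end. This is at most $Cnu$, because $p_i\le16u$ for $i\ne0$, while $N_0-p_0\le16u+6$. The whole path therefore has at most $Cnu$ edges. Paths with different placements of the other two bars are disjoint. Lemma \ref{paths}, with $R=Cnu$ and $r\ge u^2$, gives \eqref{bal}.

Let $u_0=\lfloor m_0/4\rfloor$ and $u_j=2^ju_0$. Let $J$ be the largest index with $u_J\le N/8$, and put $p^j=(N-3u_j,u_j,u_j,u_j)$. For $j<J$ the vectors $p^j$ and $p^{j+1}$ are $u_j$-balanced. The vectors $p^J$ and $p^*$ are $u_J$-balanced. Choose a $u_0$-balanced vector $q$ with $N_0-q_0=m_0$. This is possible, because then $q_1+q_2+q_3$ must lie in $[m_0-6,m_0-2]\subset[3u_0,16u_0]$. Summing \eqref{bal} along $q,p^0,\dots,p^J,p^*$ gives
\[
|\nu_q-\nu_\Phi|\;\le\;C\sqrt{n/m_0}\;\|F\|_\Phi\;.
\]

Finally, let $\nu^\pm_q$ be the average of $F$ over $\mc C_q\cap\mc L^\pm_{m_0}$. For each of the at least $u_0^3$ placements of bars $1$, $2$ and $3$, bar $0$ can be brought next to $c^\pm$ by a path of at most $nm_0$ edges. By Lemma \ref{paths},
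\[
|\nu_q-\nu^\pm_q|\;\le\;(nm_0/u_0^3)^{1/2}\,\|F\|_\Phi\;\le\;C\sqrt{n/m_0}\;\|F\|_\Phi\;.
\]
Lemma \ref{l2} compares $\nu^\pm_q$ with $F(A)$ for $A\in\mc L^\pm_{m_0}$, and completes the proof.
\end{proof}

Let $T(\Phi,S)$ be the set of all edges of the transfers in $\mc T^\pm_m$, $1\le m<m_0$.

\begin{lemma}\label{l4}
For every function $F$,
\[
\sqrt{\kappa(B)}\;|F(o_B)-\nu_\Phi|\;\le\;\sqrt{n+2}\;\mc D\big(F;T(\Phi,S)\big)^{1/2}+Cn^{9/20}\big(\|F\|_B+\|F\|_\Phi\big)\;.
\]
\end{lemma}

\begin{proof}
Let $a^\pm_m$ and $b^\pm_m$ be the averages of $F$ over the initial and the final configurations of the transfers in $\mc T^\pm_m$. Let $\mc D^\pm_m$ be the Dirichlet form of $F$ on the edges of these transfers. By Lemmas \ref{number} and \ref{paths},
\[
|b^\pm_m-a^\pm_m|\;\le\;\big((n+2)\,\mc D^\pm_m/g_{m-\delta}\big)^{1/2}.
\]
Lemma \ref{l1} bounds $|F(o_B)-a^\pm_1|$, Lemma \ref{l2} bounds $|b^\pm_{m-1}-a^\pm_m|$ for $2\le m<m_0$, and Lemma \ref{l3} bounds $|b^\pm_{m_0-1}-\nu_\Phi|$. The sum of these bounds is at most
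\[
C\big(m_0^2\,n^{1/4}+\sqrt{n/m_0}\,\big)\big(\|F\|_B+\|F\|_\Phi\big)\;\le\;Cn^{9/20}\big(\|F\|_B+\|F\|_\Phi\big)\;.
\]
Write $F(o_B)-\nu_\Phi$ as a telescopic sum for each sign, and average the two sums. By the Cauchy--Schwarz inequality, the remaining terms contribute at most
\[
\frac12\sum_\pm\sum_{m=1}^{m_0-1}\Big(\frac{(n+2)\,\mc D^\pm_m}{g_{m-\delta}}\Big)^{1/2}
\;\le\;\Big(\frac{(n+2)\,\Sigma}2\;\mc D\big(F;T(\Phi,S)\big)\Big)^{1/2}.
\]
By \eqref{Sigma}, $\Sigma/2\le1/\kappa(B)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $F$ be the minimizer in \eqref{var}. Define $f(B)=F(o_B)$ for bases and $f(\Phi)=\nu_\Phi$ for frames. Then $f$ is a $k$-wave on $\mc N$ with $f(Q_0)=1$.

No two edges of $E_B$ are translates of each other, and the same holds for $E_\Phi$. So $\|F\|_B$ and $\|F\|_\Phi$ are at most $\mc E(F)^{1/2}$. The sets $T(\Phi,S)$ are pairwise disjoint. Indeed, each of their edges has an end in $\mc R(\Phi)$, and by \eqref{long} the side $S$ is the only one which carries at most $m_0$ particles there.

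Take the Euclidean norm of the inequalities of Lemma \ref{l4} over the twelve translation classes of edges of $\mc N$. With Lemma \ref{limit}, this gives
\[
\psi(k)^{1/2}\;\le\;\mc E(f)^{1/2}\;\le\;\big(\sqrt{n+2}+Cn^{9/20}\big)\,\psi_\beta(k)^{1/2}\;.
\]
Together with \eqref{upper}, this is the assertion.
\end{proof}

\section{Tunneling among the ground states}\label{tunnel}

Let $\widehat\eta_t$ be the chain on $\widehat\Xi$ which starts from $Q_0$ and crosses the edges with the Kawasaki rates. Write $Y_t$ for its position and $H$ for the hitting time of the set of squares. The trace of $\widehat\eta$ on the squares is a random walk $\widehat X$ on $\bb Z^2$ with jump rates $e^{-2\beta}\rho_\beta(x)$.

The projection of $\widehat\eta$ on the torus is the Kawasaki dynamics with the moves leaving $\Xi$ suppressed. We couple it with $\eta$ so that the two agree before time $\tau$. Rates of excursions from the squares are always measured per unit of time spent in the squares.

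\begin{lemma}\label{conf}
Let $\varepsilon$ be given by \eqref{eps}.
\begin{enumerate}
\item The excursions of $\eta$ which leave $\Xi$ occur at a constant rate, which is at most $\varepsilon$. Hence, with probability at least $1-T\varepsilon$, we have $\tau>T$ and $X=\widehat X$ modulo $L$ on $[0,T]$.
\item For all $t\ge0$, $\ \mb P[\widehat\eta_t\text{ is not a square}]\le C(n^8+L^2)e^{-\beta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By translation invariance, the rate in (1) is the same from every square. It equals $L^{-2}$ times the capacity between $\Omega^0$ and $\Xi^c$ for the reversible measure $e^{-\beta h}$. By the Dirichlet principle, this capacity is at most the Dirichlet form of the indicator of $\Xi$, which is $L^2\varepsilon$. So with probability at least $1-T\varepsilon$ the process spends more than $T$ units of time in $\Omega^0$ before time $\tau$. This proves (1).

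For (2), we may start the projected chain from the uniform distribution on $\Omega^0$, again by translation invariance. This distribution is bounded by the stationary measure $L^{-2}e^{-\beta h}$ on $\Xi$, and the bound persists at time $t$. Since $h\ge1$ on $\Xi\setminus\Omega^0$, the claim follows from Lemma \ref{count}.
\end{proof}

We next show that long excursions are exponentially rare, uniformly in all parameters. For $R>0$, let $e^{-2\beta}q(R)$ be the rate of the excursions of $\widehat\eta$ from $Q_0$ during which $\sup_t|Y_t|\ge R$.

\begin{lemma}\label{range}
There is an absolute constant $R_1$ such that $q(R)\le Cn^{-1}e^{-cR}$ for $R\ge R_1$. Moreover, $n\rho_\beta(x)\le Ce^{-c|x|}$ for all $x\ne0$.
\end{lemma}

\begin{proof}
We only consider vertices connected to a square. By Lemma \ref{wave}, the minimizer in \eqref{var} is $F(A)=\mb E_A[e^{ik\cdot Y_H}]$. By \eqref{upper}, its energy is at most $C|k|^2/n$.

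Let $A\in\mc W(B)$ be a gate. There is a square $Q_x$, with $|x-Y(A)|\le1$, such that $B$ and $Q_x$ are equal or lie in a common frame. Lemmas \ref{l1} and \ref{l4} give
\[
|F(A)-e^{ik\cdot x}|\;\le\;C\sqrt{n\,\mc E(F)}\;\le\;C|k|\;.
\]
Hence $|\mb E_A[e^{ik\cdot(Y_H-Y_0)}]-1|\le C|k|$ for all $k$. A real random variable $Z$ satisfies $\mb P[|Z|\ge2/s]\le s^{-1}\int_{-s}^s(1-\mb E\cos tZ)\,dt$. Applying this to each coordinate, we find an absolute constant $R_0\ge1$ such that
\begin{equation}\label{tight}
\mb P_A\big[\,|Y_H-Y_0|\ge R_0\,\big]\;\le\;1/4\qquad\text{for every gate }A\;.
\end{equation}

Start from a gate, and let $\zeta$ be the first visit to a gate whose position is at distance at least $2R_0$ from $Y_0$. By the strong Markov property and \eqref{tight},
\[
\tfrac34\,\mb P_A[\zeta<H]\;\le\;\mb P_A\big[\,|Y_H-Y_0|\ge R_0\,\big]\;\le\;\tfrac14\;.
\]
The position is always within $1/2$ of that of the last gate visited, and the positions of consecutive gates differ by at most $1$. Thus $|Y_\zeta-Y_0|\le2R_0+1$. Iterating the bound $\mb P_A[\zeta<H]\le1/3$, we get
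\begin{equation}\label{expo}
\mb P_A\Big[\sup_{t\le H}|Y_t-Y_0|\ge R\Big]\;\le\;Ce^{-cR}\qquad\text{for every gate }A\;.
\end{equation}

By \eqref{tight}, an excursion from $Q_0$ which reaches a gate with $|Y|\ge R_0$ ends at a square other than $Q_0$ with conditional probability at least $3/4$. The rate of such excursions is therefore at most $\frac43e^{-2\beta}\sum_{x\ne0}\rho_\beta(x)$. By \eqref{upper},
\[
\sum_{x\ne0}\rho_\beta(x)\;=\;\frac1{(2\pi)^2}\int_{[-\pi,\pi]^2}\psi_\beta(k)\,dk\;\le\;\frac Cn\;.
\]
Applying \eqref{expo} at the first such gate proves the first assertion, with $R_1=R_0+1$. The second follows from the last display for $|x|<R_1$, and from $\rho_\beta(x)\le q(|x|)$ for $|x|\ge R_1$.
\end{proof}

We shall use the following standard fact \cite[Theorem 15.17]{kal}: if the characteristic exponents of a sequence of L\'evy processes converge pointwise to that of a L\'evy process, then the processes converge in the Skorohod topology.

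\begin{proof}[Proof of Theorem \ref{t1}]
By \eqref{h1}, $\beta\ge\log n$ for large $\beta$. The walk $\widehat X(t\,ne^{2\beta})$ has exponent $n\psi_\beta$, which converges to $\psi$ by Proposition \ref{main}. So it converges to the walk with rates $\rho$. Since $L\to\infty$, it stays in $(-L/2,L/2]^2$ during any fixed time interval with probability tending to one.

For $T=t\,ne^{2\beta}$, conditions \eqref{eps} and \eqref{h1} give $T\varepsilon\to0$. Lemma \ref{conf}(1) then transfers the convergence to $X$. By both parts of that lemma, the expectation in \eqref{neg} is at most $t\,\{T\varepsilon+C(n^8+L^2)e^{-\beta}\}$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fourier inversion and Proposition \ref{main} give $|n\rho_\beta(x)-\rho(x)|\le Cn^{-1/20}$. By Lemmas \ref{limit} and \ref{range}, this difference is also at most $Ce^{-c|x|}$. Hence
\begin{equation}\label{second}
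\sum_{x\in\bb Z^2\setminus\{0\}}|x|^2\,|n\rho_\beta(x)-\rho(x)|\;\le\;Cn^{-1/20}(\log n)^4\;\le\;Cn^{-1/21}\;.
\end{equation}
For $x\in\Lambda_L\setminus\{0\}$, let $\rho^L_\beta(x)$ be the sum of $\rho_\beta(y)$ over $y\equiv x$ modulo $L$. We have $|x|\le|y|$ for all such $y$, and $\rho$ decays exponentially. So \eqref{second} remains true with $\rho^L_\beta$ in place of $\rho_\beta$ and the sum taken over $\Lambda_L\setminus\{0\}$.

The excursions of $\eta$ and of the projection of $\widehat\eta$ coincide unless $\eta$ leaves $\Xi$. By Lemma \ref{conf}(1),
\[
\sum_{x\in\Lambda_L\setminus\{0\}}|r_\beta(x)-e^{-2\beta}\rho^L_\beta(x)|\;\le\;2\varepsilon\;.
\]
Multiply by $ne^{2\beta}$, and use $|x|^2\le L^2$ and \eqref{eps}. This proves the inequality. The asymptotics of $\theta_\beta$ follow, because $\sum_x|x|^2\rho(x)=2\sigma^2$ by Lemma \ref{limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
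Let $\sigma_\beta^2=n\sum_xx_1^2\,\rho_\beta(x)$. By the symmetries of $\rho_\beta$ and Lemma \ref{range},
\[
\big|\,n\psi_\beta(k)-\tfrac12\sigma_\beta^2|k|^2\,\big|\;\le\;C|k|^4\;.
\]
Letting $k\to0$ in Proposition \ref{main} gives $|\sigma_\beta^2-\sigma^2|\le Cn^{-1/20}$. In particular $\sigma_\beta$ is bounded away from $0$ and $\infty$. The exponent of $\widehat X(t\,\ell^2ne^{2\beta})/(\sigma_\beta\ell)$ is $\ell^2n\,\psi_\beta(k/(\sigma_\beta\ell))$, which converges to $|k|^2/2$. This process therefore converges to a standard Brownian motion.

Fix $t>0$ and let $T=t\,\ell^2ne^{2\beta}$. By \eqref{h2} and Lemma \ref{conf}(1), $\mb P[\tau\le T]\to0$. For a configuration in $\Xi$, the set of non-isolated particles differs from the cell in at most $n+2$ sites, all within distance $Cn$ of its center. Hence $|\mb m(s)-Y_s|\le C$ for $s<\tau$.

Let $\mc S(s)$ be the time which $\widehat\eta$ spends in the squares during $[0,s]$. By Lemma \ref{conf}(2),
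\[
\frac1T\,\sup_{s\le T}\,\{s-\mc S(s)\}\;=\;\frac{T-\mc S(T)}T\;\longrightarrow\;0\quad\text{in probability}\;.
\]
For each $\epsilon>0$, the expected number of excursions which start before time $T$ and move a distance at least $\epsilon\ell$ is at most $Te^{-2\beta}q(\epsilon\ell)$. By Lemma \ref{range}, this is at most $Ct\,\ell^2e^{-c\epsilon\ell}$ for large $\beta$, and it tends to zero. Consequently
\[
\frac1\ell\,\sup_{s\le T}\,|\mb m(s)-\widehat X(\mc S(s))|\;\longrightarrow\;0\quad\text{in probability}\;.
\]
The rescaled walk $\widehat X$ has a continuous limit, so the time change $\mc S$ does not affect it. This completes the proof.
\end{proof}

\section{General results}\label{general}

We prove here the two facts on networks used above. Both are standard. The resistance of a path is the sum of the inverse conductances of its edges.

\begin{lemma}\label{paths}
Let $E_1,\dots,E_r$ be disjoint sets of edges of a network, and let $U_i$, $V_i$ be finite nonempty sets of vertices. Suppose that every vertex of $U_i$ is joined to every vertex of $V_i$ by a path in $E_i$ of resistance at most $R$. Write $F(U)$ for the average of $F$ over $U$. Then
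\[
\Big|\frac1r\sum_{i=1}^r\big[F(U_i)-F(V_i)\big]\Big|\;\le\;\Big(\frac Rr\;\mc D\big(F;E_1\cup\dots\cup E_r\big)\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Erasing loops, we may assume that the paths are self-avoiding. The Cauchy--Schwarz inequality along each path gives $|F(U_i)-F(V_i)|\le(R\,\mc D(F;E_i))^{1/2}$. Sum over $i$ and apply the same inequality again.
\end{proof}

Consider now a network on which $\bb Z^2$ acts freely, preserving the conductances, with finitely many classes of vertices and of edges. Fix an orbit $O=\{o_x=o_0+x:x\in\bb Z^2\}$. Let $\bb P_A$ be the law of the walk which starts at $A$ and jumps with probabilities proportional to the conductances. If $A$ is connected to $O$, the walk reaches $O$ almost surely, because the quotient graph is finite. Let $o_Z$ be the first vertex of $O$ that it visits.

\begin{lemma}\label{wave}
Define the effective conductances by $\varrho(x)=\sum_Ac(o_0,A)\,\bb P_A[Z=x]$. Then, for every $k\in\bb R^2$,
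\[
\sum_x\varrho(x)\,(1-e^{ik\cdot x})\;=\;\min\{\mc E(F):F\text{ is a $k$-wave},\ F(o_0)=1\}\;.
\]
In particular, $\varrho(x)=\varrho(-x)$. The minimum is attained by the function $F_k$ which equals $\bb E_A[e^{ik\cdot Z}]$ at the vertices $A$ connected to $O$ and vanishes elsewhere.
\end{lemma}

\begin{proof}
The function $F_k$ is a $k$-wave, and it is harmonic outside $O$. Let $\mc E(\cdot,\cdot)$ be the Hermitian form associated with $\mc E$, and let $V\ni o_0$ contain one vertex from each translation class. For any $k$-wave $G$, a summation by parts gives
\begin{align*}
\mc E(F_k,G)\;&=\;\sum_{A\in V}\overline{G(A)}\,\sum_{A'}c(A,A')\,[F_k(A)-F_k(A')]\\
&=\;\overline{G(o_0)}\,\sum_x\varrho(x)\,(1-e^{ik\cdot x})\;.
\end{align*}
Thus $F_k$ is orthogonal to the $k$-waves which vanish at $o_0$, and it is a minimizer. Taking $G=F_k$ gives the value of the minimum. This value is real for every $k$, so $\varrho$ is symmetric.
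\end{proof}

\end{document}
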